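\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Corr{\operatorname{Corr}}
\newcommand\trace{\operatorname{tr}}
\newcommand\trCov{\operatorname{trCov}}
\newcommand\trCorr{\operatorname{trCorr}}
\newcommand\XX{\mathbf X}
\newcommand\xx{\mathbf x}
\newcommand\yy{\mathbf y}
\newcommand\zz{\mathbf z}
\newcommand\cc{\mathbf c}
\newcommand\mm{\mathbf m}
\newcommand\ee{\mathbf e}
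\newcommand\cE{\mathcal E}
\newcommand\bphi{\overline\phi}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\ip[1]{\langle#1\rangle}

\title[Odd lags: random walk Metropolis--Hastings]
{Autocorrelation at unit lag and at odd lags for stationary random walk Metropolis--Hastings in $\bbR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fill and Janson proved that every nonzero linear functional of a stationary random walk Metropolis--Hastings chain $\XX$ in $\bbR^d$ has positive autocorrelation at unit lag. They asked whether the autocovariance is also nonnegative at the lags $3,5,7,\ldots$. We show that the answer is yes at lag three and no in general. For arbitrary proposal and target densities, the latter with finite second moment, and any nonzero $\cc$, we prove
\[
\Corr(\ip{\cc,\XX_0},\ip{\cc,\XX_3})>0,
\]
while for every odd $t>1000$ and every $d$ we construct a chain with negative autocovariance at lag~$t$. The negative values are always small: summed over all lags, the negative autocorrelations amount to less than $1/23$. The odd lags from $5$ to $999$ are left undecided.

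We also extend the main moment inequality of Fill and Janson from $r\ge2$ to all $r>0$, with the best constant. For $0<r\le2$, and for no larger~$r$, we prove the stronger inequality
\[
\E\|\XX_1-\XX_0\|^r<\E\|\XX_0^*-\XX_0\|^r,
\]
where $\XX_0^*$ is an independent copy of $\XX_0$.
\end{abstract}

\maketitle

\subsection*{Outline of paper.}
Section~\ref{S:setup} defines the chain and writes its kernel as a mixture of birth-and-death kernels. Section~\ref{S:unit} contains the moment inequalities (Theorem~\ref{T:moments}). In Section~\ref{S:spectral} we strengthen unit-lag positivity to a spectral inequality. Our main results are positivity at lag three (Theorem~\ref{T:three}, in Section~\ref{S:three}) and its failure at large odd lags (Theorem~\ref{T:counter}, in Section~\ref{S:counter}). Between them, Section~\ref{S:grid} records the integer-grid analogues of the positive results. Appendices~\ref{A:step} and~\ref{A:integral} establish the inequalities on which Theorems~\ref{T:moments} and~\ref{T:three}, respectively, depend.

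\subsection*{Closely related work.}
Zhang and Spall~\cite{ZS} proved unit-lag positivity in one dimension for symmetric unimodal targets and symmetric proposals. Fill and Janson~\cite{FJ} removed these restrictions. Their main result \cite[Theorem~2.1]{FJ} is
\begin{equation}\label{FJ}
\E\|\XX_1-\XX_0\|^r<2^{r-1}\E\|\XX_0-\mm\|^r,\qquad r\ge2,\quad \mm\in\bbR^d,
\end{equation}
and they extend it to $r\ge1$ for symmetric proposals \cite[Theorem~2.7]{FJ}. They treat even lags in \cite[Theorem~6.1]{FJ} and pose the odd-lag question in \cite[Remark~6.4]{FJ}. We know of no later progress on it. We borrow from~\cite{FJ} the ideas of fixing the step and cutting space into lattices parallel to it, and of smoothing discrete examples.

All lags are known to have nonnegative autocorrelation when the transition operator is positive, as it is for Gaussian proposals \cite{Baxendale,RU}. The same is true of monotone functions of a stochastically monotone chain~\cite{Daley}. A general random walk Metropolis--Hastings chain has neither property.

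\section{The Metropolis--Hastings set-up}\label{S:setup}

\subsection{The setting}
Let $\pi$ (the target) and $\phi$ (the proposal step) be probability densities on $\bbR^d$. From state $\xx$, the \emph{random walk Metropolis--Hastings} (RWMH) chain \cite{Metropolis,Hastings} draws $\zz$ from $\phi$ and moves to $\xx+\zz$ with probability
\[
\min\Bigl\{1,\frac{\pi(\xx+\zz)\phi(-\zz)}{\pi(\xx)\phi(\zz)}\Bigr\};
\]
otherwise it stays at $\xx$. {\bf Throughout, the chain $\XX=(\XX_t)_{t\ge0}$ is stationary.} Its transition operator $K$ is a self-adjoint contraction on $L^2(\pi)$, whose inner product and norm we denote by $(\cdot,\cdot)_\pi$ and $\|\cdot\|_\pi$. No symmetry or moment condition is placed on~$\phi$.

Following~\cite{FJ}, for $\XX_0\in L^2$ we write $\trCov(\XX_0,\XX_t)$ for the trace of the cross-covariance matrix, and we put $\trCorr(\XX_0,\XX_t):=\trCov(\XX_0,\XX_t)/\trace\Sigma$, where $\Sigma$ is the covariance matrix of $\XX_0$. We write $a_\pm:=\max\{\pm a,0\}$ and $a_\pm^r:=(a_\pm)^r$.

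\subsection{Decomposition according to the step}\label{SS:decomp}
Let $\bphi(\zz):=\frac12[\phi(\zz)+\phi(-\zz)]$. When $\bphi(\zz)>0$, put
\[
p_\zz:=\frac{\phi(\zz)}{2\bphi(\zz)},\qquad q_\zz:=1-p_\zz,\qquad
w_\zz(\xx):=\min\{p_\zz\pi(\xx),\,q_\zz\pi(\xx+\zz)\}.
\]
If $p_\zz\in\{0,1\}$, then $w_\zz=0$; in that case we keep $w_\zz=0$ and redefine $p_\zz=q_\zz=\frac12$. Thus always $0<p_\zz<1$ and
\begin{equation}\label{w}
w_\zz(\xx)\le p_\zz\pi(\xx),\qquad w_\zz(\xx)\le q_\zz\pi(\xx+\zz).
\end{equation}
On $\{\pi>0\}$ define
\[
u_\zz(\xx):=\frac{w_\zz(\xx)}{\pi(\xx)}\le p_\zz,\qquad
v_\zz(\xx):=\frac{w_\zz(\xx-\zz)}{\pi(\xx)}\le q_\zz,
\]
and $\beta_\zz:=u_\zz-v_\zz\in[-q_\zz,p_\zz]$. Let $K_\zz$ be the kernel that moves from $\xx$ to $\xx+\zz$ with probability $u_\zz(\xx)$, to $\xx-\zz$ with probability $v_\zz(\xx)$, and otherwise holds. Then $K_\zz=K_{-\zz}$ is $\pi$-reversible and $K=\int K_\zz\,\bphi(\zz)\dd\zz$. With $\nabla_\zz g(\xx):=g(\xx+\zz)-g(\xx)$, the Dirichlet form of $K_\zz$ is
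\begin{equation}\label{dirichlet}
\cE_\zz(g,\tilde g):=(g,(I-K_\zz)\tilde g)_\pi=\int w_\zz\,\nabla_\zz g\,\nabla_\zz\tilde g .
\end{equation}
Here and below, an integral with no indicated measure is taken with respect to $\mathrm d\xx$.

\subsection{Linear functionals}\label{SS:linear}
Suppose that $\XX_0\in L^2$ and fix $\cc\ne\mathbf 0$. Let $f(\xx):=\ip{\cc,\xx-\E\XX_0}$ and
\[
\rho_t:=\Corr(\ip{\cc,\XX_0},\ip{\cc,\XX_t})=\frac{(f,K^tf)_\pi}{\|f\|_\pi^2}=\int_{[-1,1]}\lambda^t\,\mu(\mathrm d\lambda),
\]
where $\mu$ is the normalized spectral measure of $f$. Put $s_\zz:=\ip{\cc,\zz}$. Let $\nu$ be the law of a step drawn from $\bphi$ and reversed if $s_\zz<0$. Then
\begin{equation}\label{mix}
K=\int K_\zz\,\nu(\mathrm d\zz),\qquad s_\zz\ge0\ \ \text{$\nu$-a.s.},\qquad
Kf=f+\int s_\zz\beta_\zz\,\nu(\mathrm d\zz).
\end{equation}
The last integral converges absolutely $\pi$-a.e., since $\E|f(\XX_1)-f(\XX_0)|<\infty$.

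\subsection{Smoothing}
Our examples are discrete. The next lemma converts them into examples with densities.

\begin{lemma}\label{L:smooth}
Let $\XX$ be a stationary RWMH chain whose target and step distributions have finite supports in $\bbR^d$. Convolve the target with the uniform law on $[-a,a]^d$ and the step distribution with the uniform law on $[-a^2,a^2]^d$, and let $\XX^a$ be the resulting chain. For each fixed $t$, the vector $(\XX^a_0,\XX^a_t)$ is uniformly bounded and converges in distribution to $(\XX_0,\XX_t)$ as $a\downarrow0$.
\end{lemma}

\begin{proof}
Write each state and each step of $\XX^a$ as a discrete part plus an offset. With probability $(1-ta)^d$ the initial offset lies in $[-a+ta^2,a-ta^2]^d$, and then the offset of each of the first $t$ proposed states lies in $[-a,a]^d$. For small $a$, the acceptance probabilities on this event are exactly those of $\XX$ for the discrete parts.
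\end{proof}

\section{Moments at unit lag}\label{S:unit}

Let $\XX_0^*$ be an independent copy of $\XX_0$, and let $C_r:=\max\{2,2^{r-1}\}$.

\begin{theorem}\label{T:moments}
Let $r\in(0,\infty)$, and consider RWMH with $\XX_0\in L^r$.

\noindent{\rm(a)} For every $\mm\in\bbR^d$,
\begin{align*}
\E\|\XX_1-\XX_0\|^r&<C_r\sup_{\|\cc\|=1}\,\min_{m\in\bbR}\E|\ip{\cc,\XX_0}-m|^r\\
&\le C_r\E\|\XX_0-\mm\|^r.
\end{align*}

\noindent{\rm(b)} If $r\le2$, then
\[
\E\|\XX_1-\XX_0\|^r<\sup_{\|\cc\|=1}\E|\ip{\cc,\XX_0^*-\XX_0}|^r\le\E\|\XX_0^*-\XX_0\|^r.
\]

\noindent{\rm(c)} For every nonzero $\cc$ and real $m$, we have $\E|\ip{\cc,\XX_1-\XX_0}|^r<C_r\E|\ip{\cc,\XX_0}-m|^r$ and, if $r\le2$,
\[
\E|\ip{\cc,\XX_1-\XX_0}|^r<\E|\ip{\cc,\XX_0^*-\XX_0}|^r.
\]
\end{theorem}

\begin{proof}
In stationarity, $K_\zz$ makes a move with probability $A_\zz:=2\int w_\zz$. Hence
\[
\E\|\XX_1-\XX_0\|^r=\int\|\zz\|^rA_\zz\,\bphi(\zz)\dd\zz.
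\]
For (a) and (b), bound $\|\zz\|^rA_\zz$ by Proposition~\ref{P:step} with $\cc=\zz/\|\zz\|$, and integrate. For (c), replace $\|\zz\|$ by $|\ip{\cc,\zz}|$ and apply that proposition with $\cc$ fixed.
\end{proof}

Fill and Janson \cite[Section~1.2]{FJ} suggest $\E\|\XX_1-\XX_0\|^r<\E\|\XX_0^*-\XX_0\|^r$ as an indicator of positive dependence, and they prove it for $r=2$. Part~(b) proves it for all $r\le2$. For $r\ge2$, part~(a) sharpens~\eqref{FJ}; in that range it can also be read off from \cite[Theorem~A.1]{FJ}. The case $r=2$ gives a bound that improves with the dimension.

\begin{corollary}\label{C:dim}
If $\XX_0\in L^2$ and $\sigma_1^2$ is the largest eigenvalue of $\Sigma$, then
\[
\trCorr(\XX_0,\XX_1)>1-\frac{\sigma_1^2}{\trace\Sigma}.
\]
In particular, $\trCorr(\XX_0,\XX_1)>1-1/d$ if $\Sigma$ is a multiple of the identity.\qed
\end{corollary}

\begin{remark}\label{R:sharp}
These results are best possible in every dimension. By Lemma~\ref{L:smooth}, discrete examples suffice to show this, and the one-dimensional ones may be placed on a coordinate axis.

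(a) As in \cite[Example~5.3]{FJ}, let $X_0$ be Bernoulli$(\eta)$, and let the step be $1$ with probability $\eta$ and $-1$ otherwise. Then $X_1$ is independent of $X_0$, so the constant $1$ in Theorem~\ref{T:moments}(b) is optimal. Here $\E|X_1-X_0|^r=2\eta(1-\eta)$. Taking $m=0$ and $\eta\downarrow0$, or $m=\eta=\frac12$, shows that $C_r$ is optimal.

(b) Let $X_0$ equal $\pm1$ with probability $\eta$ each and $0$ otherwise, and let the step be uniform on $\{-2,2\}$. Then $\E|X_1-X_0|^r=2^r\eta$, while $\E|X_0^*-X_0|^r=4\eta+O(\eta^2)$. So Theorem~\ref{T:moments}(b) fails for every $r>2$.

(c) A uniform target on $\{0,1\}^d$ with steps uniform on $\{\pm\ee_1,\ldots,\pm\ee_d\}$ has $\trCorr(\XX_0,\XX_1)=1-1/d$.
\end{remark}

\section{A spectral form of unit-lag positivity}\label{S:spectral}

{\bf In this section and the next we assume that $\XX_0\in L^2$ and $\cc\ne\mathbf0$,} and we use the notation of Section~\ref{SS:linear}. By \cite[Corollary~3.2]{FJ}, or by Theorem~\ref{T:moments}(c), we have $\rho_1>0$. The next theorem shows that $\rho_1$ also controls the negative part of the spectrum.

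\begin{theorem}\label{T:spectral}
For RWMH we have $\mu(\{-1\})=0$ and
\begin{equation}\label{spectral}
\rho_1\ge\int\frac{2\lambda^2}{1+\lambda}\,\mu(\mathrm d\lambda)\ge\rho_2 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\zz$ with $s_\zz\ge0$ and drop it as a subscript of $s,p,q,u,v,w,\beta$. We claim that for every $g\in L^2(\pi)$,
\begin{equation}\label{form}
2\cE_\zz(f,g)\le\cE_\zz(f,f)+(g,(I+K_\zz)g)_\pi.
\end{equation}
Let $\chi:=1-u-v$ and $\bar g(\xx):=g(\xx)+g(\xx+\zz)$. By \eqref{dirichlet},
\[
(g,(I+K_\zz)g)_\pi=\int w\bar g^2+2\int\pi\chi g^2 .
\]
Since $\beta=(p-q)(u+v)+2(qu-pv)$, we also have
\[
2\cE_\zz(f,g)=-2s\int\pi\beta g=-2s(p-q)\int w\bar g-4s\int\pi\,(qu-pv)g .
\]
Now $qu-pv\le qu$, and $qu-pv=p(q-v)-q(p-u)\le p\chi$. Together with the symmetric bounds on $pv-qu$, these give $(qu-pv)^2\le pq\,\chi\,(u+v)$. Apply $2|ab|\le a^2+b^2$ in both integrals, and recall that $\int\pi(u+v)=2\int w$. This yields
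\[
2\cE_\zz(f,g)\le\int w\bar g^2+2\int\pi\chi g^2+\bigl[(p-q)^2+4pq\bigr]s^2\int w,
\]
which is \eqref{form}.

Integrate \eqref{form} against $\nu$, and choose $g:=((1+\eta)I+K)^{-1}(I-K)f$ with $\eta>0$. We obtain
\[
\int\frac{(1-\lambda)^2}{1+\lambda+\eta}\,\mu(\mathrm d\lambda)\le\int(1-\lambda)\,\mu(\mathrm d\lambda).
\]
Letting $\eta\downarrow0$ shows that $\mu(\{-1\})=0$ and that
\begin{equation}\label{spectral2}
\int\frac{\lambda(1-\lambda)}{1+\lambda}\,\mu(\mathrm d\lambda)\ge0 .
\end{equation}
This is the first inequality in \eqref{spectral}. The second holds because $1+\lambda\le2$.
\end{proof}

\section{Positive autocorrelation at lag three}\label{S:three}

\subsection*{Outline of Section~\ref{S:three}.}
Section~\ref{SS:statement} states the result and introduces the quantity to be estimated. Section~\ref{SS:lemmas} contains two lemmas, which are combined in Section~\ref{SS:proof}. In Section~\ref{SS:all} we deduce bounds for all lags.

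\subsection{The result}\label{SS:statement}

\begin{theorem}\label{T:three}
For RWMH with $\XX_0\in L^2$ and any nonzero $\cc\in\bbR^d$,
\[
\Corr(\ip{\cc,\XX_0},\ip{\cc,\XX_3})>0.
\]
In particular, $\trCov(\XX_0,\XX_3)>0$.
\end{theorem}

With $h:=Kf$, the assertion is that $(h,Kh)_\pi>0$. This would be easy if $h$ increased along every step. However, the drift produced by long steps can make $h$ decrease along short ones. We show that the long steps then contribute enough to $(h,Kh)_\pi$ to make up for the loss.

For $t\ge0$ let
\[
\gamma_+(t):=\int(t-s_\zz)_+\,p_\zz\,\nu(\mathrm d\zz),\qquad
\gamma_-(t):=\int(t-s_\zz)_+\,q_\zz\,\nu(\mathrm d\zz),
\]
and $\gamma:=\gamma_++\gamma_-$. Define the \emph{deficit} of $h$ along a step, and its mean square, by
\[
\eps_\zz(\xx):=\bigl(\gamma(s_\zz)-\nabla_\zz h(\xx)\bigr)_+,\qquad
D:=\int\Bigl(\int w_\zz\eps_\zz^2\Bigr)\nu(\mathrm d\zz).
\]
Since $\gamma(s_\zz)\le s_\zz=\nabla_\zz f$ and $f,h\in L^2(\pi)$, we see from \eqref{dirichlet} that $D<\infty$.

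\subsection{Two lemmas}\label{SS:lemmas}
We work with two steps, $\zz$ and $\zz'$. Unprimed symbols such as $s,p,w,\eps$ refer to $\zz$, and primed ones to $\zz'$. In particular, $\gamma':=\gamma(s')$. We put
\[
\delta=\delta(\xx,\zz,\zz'):=\beta'(\xx)-\beta'(\xx+\zz)\le1 .
\]

\begin{lemma}\label{L:deficit}
For $\xx$ outside a $w$-null set,
\[
\eps(\xx)\le\int(s'\delta-s)_+\,\nu(\mathrm d\zz').
\]
\end{lemma}

\begin{proof}
By \eqref{mix}, $\nabla_\zz h(\xx)=\int(s-s'\delta)\,\nu(\mathrm d\zz')$. Since $\delta\le1$ and $s'\ge0$, the integrand is at least $(s-s')_+-(s'\delta-s)_+$. The first of these two terms integrates to $\gamma(s)$.
\end{proof}

\begin{lemma}\label{L:budget}
For each $\zz'$ with $s'\ge0$,
\begin{equation}\label{budget}
\int\Bigl(\int w\,\eps\,(s'\delta-s)_+\Bigr)\nu(\mathrm d\zz)
\le\frac45\Bigl[(h,K_{\zz'}h)_\pi+\int w'\eps'^2\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
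Define three functions of $\xx$ by
\[
F:=h+\gamma'\beta',\qquad \ell_+:=\gamma'(q'+\beta'),\qquad \ell_-:=\gamma'(p'-\beta'),
\]
and let $H_\ell(a):=a_+^2-(a-\ell)_+^2$, which is nonnegative for $\ell\ge0$. We compare both sides of \eqref{budget} with
\[
B:=\int\pi\,\bigl[H_{\ell_+}(F)+H_{\ell_-}(-F)\bigr].
\]

We first show that the bracket on the right of \eqref{budget} is at least $B$. The function
\[
\Theta(a):=(\gamma'-a)_+^2-a^2=\gamma'^2-2\gamma'a-(a-\gamma')_+^2
\]
is concave, and by \eqref{dirichlet} the bracket equals $\|h\|_\pi^2+\int w'\,\Theta(\nabla_{\zz'}h)$. By concavity,
\[
\Theta(\nabla_{\zz'}h(\xx))\ge p'\,\Theta\Bigl(-\frac{h(\xx)}{p'}\Bigr)+q'\,\Theta\Bigl(\frac{h(\xx+\zz')}{q'}\Bigr).
\]
So the bracket is at least $\int\pi W$, where
\begin{align*}
W&:=h^2+u'p'\,\Theta(-h/p')+v'q'\,\Theta(h/q')\\
&\phantom{:}=h^2+2\gamma'\beta'h+\gamma'^2(p'u'+q'v')
-\frac{u'}{p'}(-h-p'\gamma')_+^2-\frac{v'}{q'}(h-q'\gamma')_+^2 .
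\end{align*}
We have $u'\le p'$ and $v'\le q'$, and hence $p'u'+q'v'\ge u'^2+v'^2\ge\beta'^2$. Also $h-q'\gamma'=F-\ell_+$ and $-h-p'\gamma'=-F-\ell_-$. Therefore
\[
W\ge F^2-(F-\ell_+)_+^2-(-F-\ell_-)_+^2=H_{\ell_+}(F)+H_{\ell_-}(-F),
\]
as required.

It remains to show that the left side of \eqref{budget} is at most $\frac45B$. This is trivial if $s'=0$, so let $s'>0$. With $\yy:=\xx+\zz$ we have $h(\xx)-h(\yy)=F(\xx)-F(\yy)-\gamma'\delta$. Splitting $\gamma$ as $\gamma_++\gamma_-$ gives
\begin{equation}\label{split}
\eps(\xx)\le\bigl(F(\xx)+\gamma_+(s)-\delta\gamma_+(s')\bigr)_+
+\bigl(-F(\yy)+\gamma_-(s)-\delta\gamma_-(s')\bigr)_+ .
\end{equation}
For the first term, use $w(\xx)\le p\,\pi(\xx)$ and $\delta\le\tau:=q'+\beta'(\xx)$, noting that $\tau\in[0,1]$ does not depend on $\zz$. This term then contributes to the left side of \eqref{budget} at most
\[
\int\pi(\xx)\int\sup_{\delta\le\tau}\,(s'\delta-s)_+\bigl(F(\xx)+\gamma_+(s)-\delta\gamma_+(s')\bigr)_+\,p\,\nu(\mathrm d\zz)\dd\xx .
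\]
Apply Lemma~\ref{L:integral} to the inner integral, taking $a=s'$ and taking for $\omega$ the image of $p_\zz\nu(\mathrm d\zz)$ under $\zz\mapsto s_\zz$. Then $G=\gamma_+$ and $\tau G(a)\le\ell_+(\xx)$, so the inner integral is at most $\frac45H_{\ell_+(\xx)}(F(\xx))$.

For the second term in \eqref{split}, change variables from $\xx$ to $\yy$, and use $w(\xx)\le q\,\pi(\yy)$ and $\delta\le p'-\beta'(\yy)$. The same lemma, now with $G=\gamma_-$, bounds the contribution by $\frac45\int\pi H_{\ell_-}(-F)$. The two bounds add up to $\frac45B$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:three}}\label{SS:proof}
Bound one factor $\eps$ in $D$ by Lemma~\ref{L:deficit}. Then interchange the integrations over $\zz$ and $\zz'$ and apply Lemma~\ref{L:budget}. The result is $D\le\frac45[(h,Kh)_\pi+D]$. Since $D$ is finite,
\begin{equation}\label{weak}
(f,K^3f)_\pi=(h,Kh)_\pi\ge\tfrac14D\ge0 .
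\end{equation}

Suppose that $(h,Kh)_\pi=0$. Then $D=0$, so for $\nu$-a.e.\ $\zz$ we have $\nabla_\zz h\ge0$ outside a $w$-null set. For such $\zz$,
\[
(K_\zz-I)h(\xx)=u(\xx)\nabla_\zz h(\xx)-v(\xx)\nabla_\zz h(\xx-\zz)
\]
is a difference of nonnegative terms. Its square is therefore at most
\[
p\,u(\xx)(\nabla_\zz h(\xx))^2+q\,v(\xx)(\nabla_\zz h(\xx-\zz))^2 .
\]
Integrating against $\pi$ gives $\|(I-K_\zz)h\|_\pi^2\le\cE_\zz(h,h)$, that is, $\|K_\zz h\|_\pi^2\le(h,K_\zz h)_\pi$. By Jensen's inequality, $\|Kh\|_\pi^2\le(h,Kh)_\pi=0$. Thus $\rho_4=0$, so $\mu$ is unit mass at~$0$. This contradicts $\rho_1>0$. The statement about $\trCov$ follows by summing over the coordinates.\qed

\begin{remark}
Our proofs of the positive results use only the inequalities \eqref{w}. They therefore apply to every reversible acceptance rule for the same proposals.
\end{remark}

\subsection{Bounds at all lags}\label{SS:all}

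\begin{corollary}\label{C:all}
For RWMH we have
\[
\rho_t>-\frac1{31(t-1)}\quad(t\ge2),\qquad\qquad\sum_{t\ge1}(\rho_t)_-<\frac1{23}.
\]
\end{corollary}

\begin{proof}
The maximum of $\lambda(1-\lambda)/(1+\lambda)$ on $[0,1]$ is $3-2\sqrt2$. So, writing $x=|\lambda|$, we get from \eqref{spectral2} that
\[
\int_{(-1,0)}\frac{x(1+x)}{1-x}\,\mu(\mathrm d\lambda)\le3-2\sqrt2 .
\]
Now $\rho_t\ge-\int_{(-1,0)}x^t\,\mu(\mathrm d\lambda)$, and the ratio of $x^t$ to the integrand above is
\[
x^{t-1}\frac{1-x}{1+x}\le\frac12x^{t-1}\ln\frac1x\le\frac1{2e(t-1)}.
\]
Since $(3-2\sqrt2)/(2e)<1/31$, the first claim follows. By Theorem~\ref{T:three}, only odd $t\ge5$ contribute to the sum. The ratio of $x^5+x^7+\cdots$ to the same integrand is $x^4/(1+x)^2\le\frac14$, and $(3-2\sqrt2)/4<1/23$.
\end{proof}

\section{Integer-grid Metropolis--Hastings}\label{S:grid}

Suppose now that $\pi$ and $\phi$ are probability mass functions on $\bbZ^d$. The proofs of Theorems~\ref{T:moments}, \ref{T:spectral} and~\ref{T:three} use absolute continuity only to exclude equality. Replacing Lebesgue measure by counting measure, we therefore obtain the following.

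\begin{theorem}\label{T:grid}
For RWMH on $\bbZ^d$, Theorems~\ref{T:moments} and~\ref{T:three} and Corollary~\ref{C:dim} hold with weak inequalities, and Theorem~\ref{T:spectral} and Corollary~\ref{C:all} hold as stated, provided that the correlations involved are defined.\qed
\end{theorem}

The chain in Remark~\ref{R:sharp}(a) has $\rho_3=0$, so the lower bound $0$ at lag three is optimal. By Lemma~\ref{L:smooth} it is also optimal in $\bbR^d$.

\section{Negative autocorrelation at large odd lags}\label{S:counter}

\subsection*{Outline of Section~\ref{S:counter}.}
Section~\ref{SS:example} states the result and describes the example, a low plateau enclosed by a heavy rim. In Section~\ref{SS:limit} we analyze a limiting chain exactly, and in Section~\ref{SS:perturb} we complete the proof by a perturbation estimate.

\subsection{The example}\label{SS:example}

\begin{theorem}\label{T:counter}
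{\rm(a)} There is a target on $42$ points of $\bbZ^2$ such that, with simple random walk proposals, the first coordinate of the RWMH chain has negative autocorrelation at every odd lag $t>1000$.

\noindent{\rm(b)} Let $d\ge1$, and let $\mathcal T$ be a finite set of odd integers greater than $1000$. There are symmetric, compactly supported densities $\pi$ and $\phi$ on $\bbR^d$ for which $\trCov(\XX_0,\XX_t)<0$ for all $t\in\mathcal T$.
\end{theorem}

It is convenient to shift the lattice and use the rectangle
\[
\Omega:=\{\pm\tfrac12,\pm\tfrac32,\pm\tfrac52\}\times\{0,\pm1,\pm2,\pm3\}.
\]
Let $C$ be its set of $20$ interior points. The rim $\Omega\setminus C$ consists of the points
\begin{align*}
\yy_0&=(\tfrac12,3),&\yy_1&=(\tfrac32,3),&\yy_2&=(\tfrac52,3),\\
\yy_3&=(\tfrac52,2),&\yy_4&=(\tfrac52,1),&\yy_5&=(\tfrac52,0)
\end{align*}
and their reflections in the axes. Give $\yy_j$ and its reflections the \emph{level} $L=j$, and give every point of $C$ the level $L=6$. The target is $\pi\propto\theta^L$ on $\Omega$, with $\theta:=10^{-6}$.

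Let $T_\theta$ be the transition matrix on $\Omega$. Its limit $T_0$ as $\theta\downarrow0$ accepts a proposal exactly when it stays in $\Omega$ and does not raise the level. Both matrices preserve the space $V$ of functions that are odd in $x_1$ and even in $x_2$. This space contains $f(\xx):=x_1$. {\bf All operators below are restricted to~$V$.}

\subsection{The limiting chain}\label{SS:limit}
For $R\in V$ write $R_j:=R(\yy_j)$. Then
\begin{equation}\label{rim}
\begin{gathered}
(T_0R)_0=\tfrac12R_0,\qquad (T_0R)_5=\tfrac12R_5+\tfrac12R_4,\\
(T_0R)_j=\tfrac34R_j+\tfrac14R_{j-1}\quad(1\le j\le4).
\end{gathered}
\end{equation}
The functions supported in $C$ form an invariant subspace of $T_0$. On it, $T_0$ acts as one quarter of the adjacency matrix of the $4\times5$ grid $C$, which is symmetric. Thus $T_0$ is block triangular. With $\varphi:=(1+\sqrt5)/2$, its eigenvalues are $\frac12$ and $\frac34$ (from the rim) and
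\[
\tfrac14(a+b),\qquad a\in\{-\varphi,\varphi^{-1}\},\quad b\in\{-\sqrt3,0,\sqrt3\}.
\]
The smallest,
\[
\lambda_0:=-\tfrac14(\varphi+\sqrt3)=-0.8375\ldots,
\]
is simple, and all the others lie in $[-0.405,0.75]$. An eigenfunction $g$ for $\lambda_0$ vanishes on the rim and is given on $C$ by the product of $(1,-\varphi,\varphi,-1)$ in $x_1$ and $(1,-\sqrt3,2,-\sqrt3,1)$ in $x_2$. Let $P_0$ be the spectral projection of $T_0$ for $\lambda_0$.

\begin{lemma}\label{L:overlap}
We have $\|P_0f\|_\infty>0.002$.
\end{lemma}

\begin{proof}
The drift $b:=(T_0-I)f$ equals $-\frac14$ at $\yy_0,\yy_1,\yy_2$, and it vanishes at $\yy_3,\yy_4,\yy_5$ and on $C$. Let $R\in V$ vanish on $C$ and solve $(T_0-\lambda_0)R=b$ on the rim. With $\kappa:=\varphi+\sqrt3$, the equations \eqref{rim} give
\begin{align*}
R_0&=-\frac1{2+\kappa},&R_1&=-\frac{1+R_0}{3+\kappa},&R_2&=-\frac{1+R_1}{3+\kappa},\\
R_3&=-\frac{R_2}{3+\kappa},&R_4&=-\frac{R_3}{3+\kappa},&R_5&=-\frac{2R_4}{2+\kappa}.
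\end{align*}
Hence $R_0<R_1<0$, $R_2<0$, $R_3>0$, $R_4<0$ and $R_5>0$.

The function $G:=b-(T_0-\lambda_0)R$ is supported in $C$, where its value is $-\frac14$ times the sum of $R$ over the neighboring rim points. Therefore
\[
\sum_CgG=-\varphi R_0+R_1+R_3-\sqrt3R_4+R_5>(\varphi-1)|R_0|>0.115 .
\]
Moreover,
\[
(\lambda_0-1)P_0f=P_0b=P_0G=\frac{\sum_CgG}{\sum_Cg^2}\,g .
\]
The lemma follows, since $\sum_Cg^2=24(1+\varphi^2)<87$, $\|g\|_\infty=2\varphi>3.23$, and $1-\lambda_0<1.84$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:counter}}\label{SS:perturb}
(a) We first locate the eigenvalues of $T_\theta$. The matrix $S_\theta:=\pi^{1/2}T_\theta\pi^{-1/2}$ is symmetric, with entry $\frac14\theta^{|L(\xx)-L(\yy)|/2}$ for neighbors $\xx,\yy$. Its limit $S_0$ is obtained from $T_0$ by deleting the entries that join different levels, so $S_0$ and $T_0$ have the same eigenvalues. Each site has at most three neighbors of a different level and at most two of a higher level. So the absolute row sums of $S_\theta-S_0$ are at most $\frac34\sqrt\theta+\frac12\theta\le10^{-3}$. By Weyl's inequality, $T_\theta$ has a simple eigenvalue within $10^{-3}$ of $\lambda_0$, and its other eigenvalues lie in $[-0.406,0.751]$.

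Let $P_\theta$ be the spectral projection for that simple eigenvalue; it is orthogonal in $L^2(\pi)$. For odd $t$ we then have
\begin{equation}\label{cov}
(f,T_\theta^tf)_\pi\le-0.836^t\,\|P_\theta f\|_\pi^2+0.751^t\,\|f\|_\pi^2 .
\end{equation}

To compare $P_\theta$ with $P_0$ we use the standard contour formula \cite[Chapter~II]{Kato} on the circle $|\zeta-\lambda_0|=0.2$. Suppose that $\zeta$ is on this circle and $(T_0-\zeta)R=G$ with $R\in V$ and $\|G\|_\infty\le1$. In \eqref{rim}, each diagonal coefficient is at least $\frac12$ and each off-diagonal one is at most $\frac12$. Since $\operatorname{Re}\zeta<-0.63$, it follows that $|R|\le1.6$ on the rim. A point of $C$ has at most two rim neighbors, so moving the rim terms to the right side leaves a system on $C$ whose right side is bounded by $1.8$. The block of $T_0$ on $C$ is symmetric, with eigenvalues at distance at least $0.2$ from~$\zeta$. Hence $|R|\le1.8\sqrt{20}/0.2<41$ on $C$.

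Thus $\|(T_0-\zeta)^{-1}\|_\infty\le41$. Also $\|T_\theta-T_0\|_\infty\le\theta$. The resolvent identity now gives
\[
\|P_\theta-P_0\|_\infty\le0.2\cdot\frac{41^2\,\theta}{1-41\theta}<0.0004 .
\]
Since $\|f\|_\infty=2.5$, Lemma~\ref{L:overlap} yields $\|P_\theta f\|_\infty>10^{-3}$. Every point has $\pi$-mass at least $\theta^6/5$, so $\|P_\theta f\|_\pi^2>2\cdot10^{-43}$, whereas $\|f\|_\pi^2\le6.25$. For $t>1000$ we have $(0.836/0.751)^t>1.11^{1000}>10^{45}$. So the right side of \eqref{cov} is negative. Since $f$ has mean zero, this proves~(a).

(b) Map the chain of part~(a) into $\bbR^d$ by $\xx\mapsto(x_1+x_2/N)\,\ee_1$. For $N\ge9$ this linear map is injective on the union of $\Omega$ and its lattice neighbors. The image is therefore an RWMH chain, with symmetric and finitely supported target and step distributions. As $N\to\infty$, its trace-covariance at each lag converges to the covariance in part~(a). Fix $N$ so large that it is negative for all $t\in\mathcal T$, and apply Lemma~\ref{L:smooth}.\qed

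\begin{remark}
Universal nonnegativity of the autocorrelation thus holds at $t=1$, at $t=3$ and at all even~$t$, and it fails at all odd $t>1000$. We have not determined what happens for odd $t$ with $5\le t\le999$. The number $1000$ comes from crude estimates and is not claimed to be optimal.
\end{remark}

\appendix

\section{Moment bounds for a single step}\label{A:step}

We keep the notation of Section~\ref{SS:decomp}, and recall that $A_\zz=2\int w_\zz$.

\begin{proposition}\label{P:step}
Let $r\in(0,\infty)$ and $\XX_0\in L^r$. Fix $\zz$ and a nonzero vector $\cc$. Put $s:=|\ip{\cc,\zz}|$ and $Y:=\ip{\cc,\XX_0}$, and let $Y^*$ be an independent copy of $Y$. Then
\begin{equation}\label{stepa}
s^rA_\zz<C_r\E|Y-m|^r\qquad\text{for all }m\in\bbR,
\end{equation}
and, if $r\le2$,
\begin{equation}\label{stepb}
s^rA_\zz<\E|Y^*-Y|^r .
\end{equation}
\end{proposition}

\begin{proof}
Both right sides are positive, so we may assume that $A_\zz>0$ and $s=\ip{\cc,\zz}>0$. We drop the subscript $\zz$ from $p,q,w$.

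For $a,b\ge0$ we have
\begin{equation}\label{holder}
(a+b)^r\le\frac{C_r}2\Bigl(\frac{a^r}p+\frac{b^r}q\Bigr).
\end{equation}
For $r\le1$ this follows from subadditivity. For $r>1$, H\"older's inequality gives \eqref{holder} with the constant $(p^{1/(r-1)}+q^{1/(r-1)})^{r-1}$ in place of $C_r/2$. That constant is less than $1$ if $r<2$ and at most $2^{r-2}$ if $r\ge2$. When $a+b>0$, equality in \eqref{holder} requires both $r\ge2$ and one particular value of the ratio $a:b$.

Take $a:=(\ip{\cc,\xx}-m)_-$ and $b:=(\ip{\cc,\xx+\zz}-m)_+$, so that $s\le a+b$. By \eqref{w} and \eqref{holder},
\[
2s^rw(\xx)\le C_r\bigl[a^r\pi(\xx)+b^r\pi(\xx+\zz)\bigr].
\]
Where $w(\xx)>0$, equality requires $a+b=s$ and the particular ratio, and these conditions determine $\ip{\cc,\xx}$. So the inequality is strict for almost every such~$\xx$. Integrating proves \eqref{stepa}. For $r=2$, the choice $m=\E Y$ gives \eqref{stepb}.

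Now let $r<2$. Put $N:=\lfloor Y/s\rfloor$ and $\Xi:=\XX_0-N\zz$. Given $\Xi$, the variable $N$ has a probability mass function $\pi_n$ proportional to $\pi(\Xi+n\zz)$, and
\[
A_\zz\le2\E\sum_n\min\{p\pi_n,q\pi_{n+1}\}.
\]
A minimum is at most any weighted average, so
\[
\sum_n\min\{p\pi_n,q\pi_{n+1}\}
\le\sum_n\Bigl(p\pi_n\sum_{j>n}\pi_j+q\pi_{n+1}\sum_{j\le n}\pi_j\Bigr)
=\sum_{i<j}\pi_i\pi_j .
\]
Let $Y'$ be a conditionally independent copy of $Y$ given $\Xi$. We have shown that $A_\zz\le\P(Y'\ne Y)$. Since $Y'-Y\in s\bbZ$, it follows that
\[
s^rA_\zz\le\E|Y'-Y|^r.
\]

To finish, we use the classical formula $|y|^r=\kappa_r\int_0^\infty(1-\cos\xi y)\,\xi^{-1-r}\dd\xi$, with $\kappa_r>0$; see~\cite{vBE}. Writing $\psi(\xi):=\E(e^{i\xi Y}\mid\Xi)$, we obtain
\[
\E|Y^*-Y|^r-\E|Y'-Y|^r=\kappa_r\int_0^\infty\bigl(\E|\psi(\xi)|^2-|\E\psi(\xi)|^2\bigr)\,\xi^{-1-r}\dd\xi .
\]
The integrand is nonnegative and continuous. At any $\xi>0$ with $e^{i\xi s}=1$ we have $|\psi(\xi)|=1$, while $|\E\psi(\xi)|<1$ because $Y$ has a density. So the integral is positive, and \eqref{stepb} follows.
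\end{proof}

\section{An integral inequality}\label{A:integral}

Recall that $H_\ell(F)=F_+^2-(F-\ell)_+^2$.

\begin{lemma}\label{L:integral}
Let $\omega$ be a finite measure on $[0,\infty)$, and let $G(t):=\int(t-s)_+\,\omega(\mathrm ds)$. If $a>0$, $\tau\in[0,1]$, $\ell\ge\tau G(a)$ and $F\in\bbR$, then
\[
J:=\int\sup_{\delta\le\tau}\,(a\delta-s)_+\bigl(F+G(s)-\delta G(a)\bigr)_+\,\omega(\mathrm ds)\le\frac45H_\ell(F).
\]
\end{lemma}

\begin{proof}
Put $k:=G(a)/a$ and $t:=a\delta$. Only $s<t\le a\tau$ contribute to $J$. Since $G$ is convex and $G(0)=0$, we have $G(s)\le ks$ for $s\le a$. The expression under the supremum is
\begin{equation}\label{integrand}
(t-s)\bigl(F-k(t-s)-[ks-G(s)]\bigr)_+ .
\end{equation}
If $F\le0$ then $J=0$. If $k=0$ then $\omega([0,a))=0$, and again $J=0$. So assume that $F,k>0$. The expression \eqref{integrand} is at most $(a\tau-s)F$, whence
\begin{equation}\label{linear}
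J\le F\,G(a\tau)\le F\tau G(a)\le F\ell .
\end{equation}

We next prove that
\begin{equation}\label{quadratic}
J\le\tfrac34F^2.
\end{equation}
Let $M:=\omega([0,a))$, and note that $M\ge k$. Represent the restriction of $\omega$ to $[0,a)$ as the image of Lebesgue measure on $(0,M)$ under a nondecreasing function $s(y)$. The expression \eqref{integrand} never exceeds $F^2/(4k)$, so the range $y\le k$ contributes at most $F^2/4$ to $J$.

For $y>k$, put $s:=s(y)$ and $\xi(y):=\int_y^M(a-s(y'))\dd y'$. Then $G(a)-G(s)=y(a-s)+\xi(y)$, and so
\[
ks-G(s)=(y-k)(a-s)+\xi(y)\ge\xi(y).
\]
Hence \eqref{integrand} is at most $(a-s(y))(F-\xi(y))_+$. Since $\xi'(y)=-(a-s(y))$ a.e., the range $y>k$ contributes at most $\int_0^\infty(F-\xi)_+\dd\xi=F^2/2$. This proves \eqref{quadratic}.

If $F\le\ell$, then $H_\ell(F)=F^2$ and \eqref{quadratic} suffices. Otherwise $H_\ell(F)=2F\ell-\ell^2$. For $\ell<F\le\frac43\ell$ we have
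\[
\tfrac45H_\ell(F)-\tfrac34F^2=\tfrac1{20}(4\ell-3F)(5F-4\ell)\ge0,
\]
and \eqref{quadratic} again suffices. For $F>\frac43\ell$ we have $\frac45H_\ell(F)-F\ell=\frac15\ell(3F-4\ell)\ge0$, and we use \eqref{linear}.
\end{proof}

\end{document}
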